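# Weak mixing of Markov boundary actions is detected on two points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tserunyan and Zomback proved that, for a weakly inverse-symmetric Markov measure on the boundary of the free group of rank $r$, weak mixing, $(2r-1)$-chaining and strict irreducibility are equivalent. We give a short, self-contained proof. The hardest implication reduces to the observation that a letter and its inverse have a common predecessor and a common successor. No stationarity hypothesis is needed. As a supplement, we show that the optimal chaining constant is $r-1$.

## 1. The theorem

Let $F$ be the free group on $a_1,\dots,a_r$, where $1\le r<\infty$, and let $S=\{a_1^{\pm1},\dots,a_r^{\pm1}\}$. The group acts on the space $X$ of infinite reduced words $x=x_0x_1\cdots$ by concatenation and cancellation. Write $[w]$ for the set of words in $X$ that begin with $w$.

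Fix a strictly positive probability vector $\pi$ on $S$ and a stochastic matrix $P$ with $P(s,s^{-1})=0$ for all $s$. The associated Markov measure on $X$ is given by
$$\mu[s_0\cdots s_n]=\pi(s_0)P(s_0,s_1)\cdots P(s_{n-1},s_n).$$
The action need not preserve $\mu$-null sets. It is nonsingular for $\tilde\mu=\sum_{n\ge1}2^{-n}(\gamma_n)_*\mu$, where $(\gamma_n)$ enumerates $F$. Note that $\mu\ll\tilde\mu$.

Write $s\to t$ if $P(s,t)>0$. A word is *legal* if $s\to t$ for each pair $st$ of consecutive letters, so $\mu$-almost every word is legal. Letters $s,t$ are *siblings* if they have a common predecessor, that is, if $(P^{\mathsf T}P)(s,t)>0$.

The matrix $P$ is *strictly irreducible* if $P$ and $P^{\mathsf T}P$ are irreducible. Equivalently, $P$ is irreducible and the sibling graph is connected. It is *weakly inverse-symmetric* if
$$s\to t,\quad t\ne s^{\pm1}\quad\Longrightarrow\quad s^i\to t^j\ \text{ for all } i,j\in\{\pm1\}. \tag{S}$$

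We use the definitions of [TZ]. Let a countable group $\Gamma$ act in a Borel way on a standard probability space $(\Omega,m)$. A *$k$-chain from $A$ to $B$* is a sequence
$$A,\ g_1A,\ \dots,\ g_kA,\ B\qquad(g_i\in\Gamma)$$
in which consecutive sets meet in positive measure. The action is:

- *$k$-chaining* if such a chain exists for all $A,B$ of positive measure, and *boundedly chaining* if it is $k$-chaining for some $k$;
- *essentially $k$-chaining* if such a chain exists for all positive-measure $A,B\subseteq W$, for some set $W$ such that $\Gamma W$ is conull and $\{g:m(W\cap gW)>0\}$ generates $\Gamma$;
- *metrically ergodic* if every measurable equivariant map into a separable metric space with an isometric $\Gamma$-action is almost everywhere constant;
- *weakly mixing* if its product with every ergodic probability-measure-preserving (pmp) action is ergodic.

It suffices to consider Borel sets throughout. A measurable set contains a Borel set of the same measure, and if the larger set is invariant, we may replace the smaller one by its saturation.

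**Theorem.** *If $P$ satisfies* (S), *the following are equivalent.*

1. *$F\curvearrowright(X,\mu)$ is weakly mixing.*
2. *$F\curvearrowright(X,\tilde\mu)$ is metrically ergodic.*
3. *$F\curvearrowright(X,\mu)$ is boundedly chaining.*
4. *$F\curvearrowright(X,\tilde\mu)$ is essentially $(2r-1)$-chaining.*
5. *$F\curvearrowright(X,\mu)$ is $(2r-1)$-chaining.*
6. *$P$ is strictly irreducible.*

### Previous results

The theorem is due to Tserunyan and Zomback [TZ, Theorems 1.2 and 6.6], whose proof also uses a positive stationary distribution for $P$. I know of no other proof.

Earlier, Bufetov [Bu] proved that strict irreducibility makes every step skew product with an ergodic family of pmp maps ergodic, which gives (6)⇒(1). Lummerzheim, Pogorzelski and Zimmermann [LPZ] extended this to general state spaces and proved a converse. See also [BGNPP, §5] for skew products with finite groups.

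That converse does not give (1)⇒(6), because in an action of $F$ the maps attached to $s$ and $s^{-1}$ must be mutually inverse. To handle this, [TZ, §6.1.1] uses an action on $(\mathbb Z/2)^r$. The argument first shows that the directed cycles of a quotient graph span this group. It then forms a multigraph from such cycles, reduces it modulo 2, and counts degrees in a maximal "zigzagged" subgraph.

### What is new

The main contribution is the proof of (1)⇒(6) in Step 1. We start from a union of components of the sibling graph, which is a *deterministic set* in the sense of [LPZ]. We observe that the coboundary of its $\pm1$-valued indicator automatically respects inverses, and so is a character of $F$. This removes the quotient graph, the cycle group and the parity argument. It also shows that a failure of weak mixing is always witnessed by an action on two points, and it requires no stationary distribution.

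Steps 2–4 are streamlined versions of arguments in [TZ]. The idea of Step 4 goes back to Loh and Silva [LS] for 1-chaining, and Step 5 is a standard argument (compare [GW]). All five steps are proved in full. Beyond basic measure theory, they use only martingale convergence and the recurrence of finite irreducible Markov chains.

Section 2 is the entire proof. Section 3 proves a further new result: $2r-1$ can be replaced by $r-1$, and this is optimal in (5).

## 2. Proof of the theorem

### Step 1. (1)⇒(6)

If $r=1$, then $X$ consists of two fixed points of positive measure, so (1) fails. Assume $r\ge2$.

Call $R\subseteq S$ *closed* if it contains all successors of its elements. A character $\chi:F\to\{\pm1\}$ is the same thing as a function $S\to\{\pm1\}$ with $\chi(s)=\chi(s^{-1})$.

**Lemma.** *If $P$ is not strictly irreducible, there are a nonempty closed set $R$, a function $f:R\to\{\pm1\}$ and a nontrivial character $\chi$ such that*
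$$f(t)=\chi(s)f(s)\qquad\text{whenever } s\in R \text{ and } s\to t. \tag{2.1}$$

*Proof.* Suppose first that $P$ is irreducible, so that the sibling graph is disconnected. Take $R=S$ and a nonconstant $f:S\to\{\pm1\}$ that agrees on siblings. Define
$$\chi(s)=f(s)f(t),\qquad\text{where } s\to t.$$
This does not depend on $t$, because the successors of $s$ are siblings. By irreducibility some arrow changes the value of $f$, so $\chi\not\equiv1$.

For each $s$, irreducibility gives an arrow entering the proper subset $\{s,s^{-1}\}$ and an arrow leaving it. By (S), there are therefore $u,t$ with
$$u\to s\to t\qquad\text{and}\qquad u\to s^{-1}\to t.$$
Hence $f(s)=f(s^{-1})$, and $\chi(s)=f(s)f(t)=\chi(s^{-1})$, as required.

Now suppose that $P$ is reducible, and let $R\ne S$ be a minimal nonempty closed set. We claim that $R$ is disjoint from some pair $\{s,s^{-1}\}$. This is clear if $|R|=1$. Otherwise pick $s\notin R$. No $u\in R\setminus\{s^{-1}\}$ has $u\to s^{-1}$, since (S) would give $u\to s$. So $R\setminus\{s^{-1}\}$ is nonempty and closed, and minimality gives $s^{-1}\notin R$. This proves the claim. Take $f\equiv1$, and let $\chi$ be $-1$ on $s^{\pm1}$ and $1$ on the other letters. ∎

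Suppose that (6) fails, and take $R,f,\chi$ from the lemma. Then $g\cdot y=\chi(g)y$ is an ergodic pmp action on $\{\pm1\}$. On $X\times\{\pm1\}$, put
$$T(x,y)=x_0^{-1}\cdot(x,y)=(x_1x_2\cdots,\ \chi(x_0)y).$$
The two sets
$$E_\pm=\{(x,y): x\text{ is legal},\ x_0\in R,\ y=\pm f(x_0)\}$$
are disjoint and have positive measure. By (2.1), $TE_\pm\subseteq E_\pm$. So the sets $\hat E_\pm=\bigcup_{n\ge0}T^{-n}E_\pm$ are also disjoint, and $T^{-1}\hat E_\pm=\hat E_\pm$.

For every letter $s$ and point $q=(x,y)$, either $sq=Tq$ or $T(sq)=q$, according as $x_0=s^{-1}$ or not. Hence both $\hat E_+$ and $\hat E_-$ are $F$-invariant, and (1) fails.

### Step 2. (6)⇒(5)

Let $\mu(A)>0$. Say that $A$ *almost covers* a set $U$ if $\inf_{g\in F}\mu(U\setminus gA)=0$. Using only irreducibility, we show that $A$ almost covers
$$U_c=\bigcup_{s:\,c\to s}[s]$$
for every $c\in S$.

Let $w$ be a finite legal word ending in $c$, and let $c\to s$. Then
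$$\mu(wD)=\mu[w]\,\frac{P(c,s)}{\pi(s)}\,\mu(D)\qquad\text{for } D\subseteq[s], \tag{2.2}$$
as one checks on cylinders. Let $p$ be the least positive entry of $P$. Apply (2.2) to $D=[s]\setminus w^{-1}A$ and sum over the successors $s$ of $c$ to get
$$p\,\mu(U_c\setminus w^{-1}A)\le\frac{\mu([w]\setminus A)}{\mu[w]}.$$
For almost every $x\in A$, the right side tends to $0$ along the prefixes $w$ of $x$, by martingale convergence. By recurrence, almost surely infinitely many of these prefixes end in $c$. So $A$ almost covers $U_c$.

Now let $\mu(B)>0$ and $k=2r-1$. The sibling graph is connected, has $2r$ vertices, and has a loop at every vertex. It therefore contains a walk $s_0,\dots,s_k$ with $\mu(A\cap[s_0])>0$ and $\mu(B\cap[s_k])>0$. Let $c_i$ be a common predecessor of $s_{i-1}$ and $s_i$. For some $\varepsilon>0$, consecutive terms of
$$A,\ U_{c_1},\ \dots,\ U_{c_k},\ B$$
meet in measure greater than $2\varepsilon$. Choose $g_i$ with $\mu(U_{c_i}\setminus g_iA)<\varepsilon$. Then $A,g_1A,\dots,g_kA,B$ is a $k$-chain.

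### Step 3. $k$-chaining for $\mu$ implies essential $k$-chaining for $\tilde\mu$

Let $W=\{d\mu/d\tilde\mu>0\}$. Subsets of $W$ of positive $\tilde\mu$-measure have positive $\mu$-measure, and a chain for $\mu$ is a chain for $\tilde\mu$. So the required chains exist.

Since $\mu(W)=1$, the invariant set $FW$ is $\tilde\mu$-conull. For $c\in S$, choose $s$ with $c\to s$. Then (2.2), with $w=c$ and $D=W\cap[s]$, gives $\mu(W\cap cW)=\mu(cW)>0$. Thus $\{g:\tilde\mu(W\cap gW)>0\}$ contains $S$.

### Step 4. A nonsingular, essentially $k$-chaining action is metrically ergodic

Let $W$ witness essential $k$-chaining of $\Gamma\curvearrowright(\Omega,m)$. Let $\varphi$ be a measurable equivariant map to a separable isometric $\Gamma$-space $(Z,d)$. After discarding an invariant null set, we may assume that $\varphi$ is Borel and equivariant everywhere.

Let $z,z'$ lie in the support of $\varphi_*(m|_W)$. Let $A$ and $B$ be the sets of points of $W$ mapped within $\varepsilon$ of $z$ and $z'$, respectively, and take a $k$-chain from $A$ to $B$. Since $\varphi(g_iA)$ lies within $\varepsilon$ of $g_iz$, consecutive terms of $z,g_1z,\dots,g_kz,z'$ are within $2\varepsilon$ of each other. Thus $d(z,z')\le2(k+1)\varepsilon$ for every $\varepsilon>0$, so $z=z'$.

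The support has full measure by separability, so $\varphi=z$ almost everywhere on $W$. By nonsingularity, $\varphi=gz$ almost everywhere on $gW$. Hence $gz=z$ whenever $m(W\cap gW)>0$, and so for all $g\in\Gamma$. Therefore $\varphi=z$ almost everywhere on the conull set $\Gamma W$.

### Step 5. (2)⇒(1)

Let $F\curvearrowright(Y,\nu)$ be ergodic and pmp, and let $E\subseteq X\times Y$ be invariant. Its sections satisfy $E_{gx}=gE_x$. So $x\mapsto\mathbf 1_{E_x}$ is an equivariant map into the separable isometric $F$-space $L^2(Y,\nu)$, and it is measurable by Fubini's theorem.

By (2), this map is $\tilde\mu$-almost everywhere equal to a single indicator $\mathbf 1_C$. Since $\tilde\mu$ is nonsingular, $\mathbf 1_C$ is $F$-invariant, so $\nu(C)\in\{0,1\}$. As $\mu\ll\tilde\mu$, we get $(\mu\times\nu)(E)=\nu(C)\in\{0,1\}$.

### Conclusion

The implication (5)⇒(3) is trivial. The five steps therefore give
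$$(1)\Rightarrow(6)\Rightarrow(5)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)\qquad\text{and}\qquad(5)\Rightarrow(4)\Rightarrow(2).$$
This proves the theorem. ∎

## 3. Supplement: the optimal constant

**Proposition.** *If $P$ is strictly irreducible and satisfies* (S), *then $F\curvearrowright(X,\mu)$ is $(r-1)$-chaining. For every $r\ge2$, there is such a $P$ for which the action is not $(r-2)$-chaining.*

*Proof of the upper bound.* Irreducibility forces $r\ge2$. We show that every $A$ of positive measure almost covers
$$V_c=\bigcup_{s:\,c\to s}\big([s]\cup[s^{-1}]\big).$$
By (S), $V_c=U_c$ unless $c\to c$, so assume $c\to c$. Up to a null set, $V_c=U_c\cup[c^{-1}]$ is then the disjoint union of $[c]$ and the cylinders $[c^{-j}t]$ with $j\ge0$, $t\ne c^{\pm1}$ and $c\to t$.

Let $K$ be a finite union of such cylinders, each of positive measure. For a sufficiently large $n$, the element $c^n$ carries each of them onto a cylinder in $U_c$ defined by a legal word with the same last letter. On each cylinder it therefore multiplies $\mu$ by a positive constant. Hence there is $\kappa>0$ with
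$$\kappa\,\mu(K\setminus c^{-n}gA)\le\mu(U_c\setminus gA)\qquad\text{for all } g\in F.$$
By Step 2, $A$ almost covers $K$. Since $\mu(V_c\setminus K)$ can be made arbitrarily small, $A$ almost covers $V_c$.

Identifying each letter with its inverse turns the sibling graph into a connected graph on $r$ vertices. The last paragraph of Step 2, applied to this graph and the sets $V_c$, gives $(r-1)$-chains.

*Proof of sharpness.* For $r=2$, allow all arrows $s\to t$ with $t\ne s^{-1}$. Two disjoint cylinders show that the action is not $0$-chaining.

For $r\ge3$, call $i$ the *index* of $a_i^{\pm1}$. Allow exactly the following arrows: all those from index $i$ to index $i+1$ modulo $r$, and the loops $s\to s$ at letters of index less than $r$. Any such $P$ is irreducible and satisfies (S). The letters $a_i,a_i^{-1}$ are siblings, and so are $a_i,a_{i+1}$ for $i<r$. Thus $P$ is strictly irreducible.

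Define the index of an infinite word to be that of its first letter, and let $A$ be the set of legal words in $[a_1]$. We claim that the indices of the legal words in any one translate $w^{-1}A$ differ by at most one.

This is clear for $w=1$. Otherwise, let the reduced word $w$ end in a letter $c$ of index $i$. For $x\in A$, the word $w^{-1}x$ begins with a successor of $c$ if $w$ is a prefix of $x$, and with $c^{-1}$ otherwise. There are three cases.

- If $i<r$, every word of $w^{-1}A$ has index $i$ or $i+1$.
- If $i=r$ and $w$ is not a prefix of any word in $A$, only index $r$ occurs.
- Otherwise $i=r$ and $w=vc$, where $v$ ends in a letter of index $r-1$. If $w$ is not a prefix of $x$, then $w^{-1}x$ is $c^{-1}$ followed by $v^{-1}x$. By the first case, $v^{-1}x$ has index $r-1$ or $r$, so $w^{-1}x$ is illegal. Thus all legal words of $w^{-1}A$ have index $1$.

This proves the claim. Consecutive sets in a chain share a legal word, so by induction the legal words in the $j$-th translate have index at most $j+1$. A $k$-chain from $A$ to $[a_r]$ therefore requires $k\ge r-1$. ∎

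## Appendix. The general implications

For completeness, we also prove the other theorem in the introduction of [TZ], Theorem 1.1. Call an action *chaining* if there is a chain of some length from any positive-measure set to any other. That theorem makes three assertions about a nonsingular action $\Gamma\curvearrowright(\Omega,m)$.

**Essential $k$-chaining implies metric ergodicity.** This is Step 4.

**Chaining implies ergodicity.** There is no chain from an invariant set to its complement.

**Weak mixing implies chaining.** We use the coset space from [TZ], where the pmp case is credited to M. Bowen, but avoid the Glasner–Weiss theorem on unitary coefficients.

Let $m(A)>0$, and let $H$ be the subgroup generated by the symmetric set $\{g:m(A\cap gA)>0\}$. Taking partial products shows that every $hA$ with $h\in H$ occurs as a translate in a chain from $A$. By ergodicity $\Gamma A$ is conull, so it suffices to prove $H=\Gamma$.

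If $m(gA\cap g'A)>0$, then $gH=g'H$. So setting $\psi(x)=gH$ for $x\in gA$ defines an equivariant map $\psi$ from an invariant conull set to $\Gamma/H$.

If $1<[\Gamma:H]<\infty$, the graph of $\psi$ is an invariant subset of $\Omega\times\Gamma/H$ of measure $1/[\Gamma:H]$. If the index is infinite, we use the standard fact that the Bernoulli action on $\{0,1\}^I$, with fair coins, is ergodic for every infinite transitive $\Gamma$-set $I$ (see [KT]). For $I=\Gamma/H$, the set $\{(x,y):y(\psi(x))=1\}$ is invariant and has measure $1/2$. Both cases contradict weak mixing. ∎
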